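\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bb}{\mathbb}
\newcommand{\ovl}{\overline}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Gm}{\bb{G}_m}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Nearly Linear and Polynomial Bounds on $S$-Integral Torsion]{Nearly Linear and Polynomial Bounds on $S$-Integral Torsion Points for $\bb{G}_m$ and Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\beta$ be a non-torsion point of degree $D$ on $\bb{G}_m$ or on an elliptic curve. We bound the degree of the torsion points that are $S$-integral relative to $\beta$. For $\bb{G}_m$ we obtain the bound $D^{1+o(1)}$, whose exponent is optimal, apart from at most one Galois orbit for each pair of conjugates of $\beta$ on the unit circle. In particular there is no exception when $D$ is odd. We also prove bounds that are polynomial in $D$ and have no exceptions, for $\bb{G}_m$ and for every elliptic curve. The earlier uniform bounds of Yap were exponential for $\bb{G}_m$, and required complex multiplication for elliptic curves.
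\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statements and Results}
Let $G$ be either the multiplicative group over $K=\bb{Q}$ or an elliptic curve $E$ over a number field $K$. Fix a finite set $S$ of places of $K$ containing the archimedean ones. Two points $\beta,z\in G(\ovl K)$ are \emph{$S$-integral} relative to each other if their reductions differ at every place of $K(\beta,z)$ that does not lie above $S$. Reductions are taken in $\bb{P}^1$, or in a fixed projective model of $E$. For a number field $L$ we write $\deg_L(z)=[L(z):L]$, and we denote the group of roots of unity by $\mu_\infty$.

Baker, Ih and Rumely \cite{BIR08} showed that only finitely many torsion points are $S$-integral relative to a given non-torsion point $\beta$. Yap made this uniform in $\beta$.

\begin{theorem}[Theorems 1.2 and 1.4, \cite{Yap23}]\label{Yap}
Let $G$ be $\Gm$ or an elliptic curve with complex multiplication. For each $D$ there is a constant $C(D,S)$ such that $\deg_K(z)\le C(D,S)$ whenever the torsion point $z$ is $S$-integral relative to a non-torsion point defined over an extension of $K$ of degree $D$.
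\end{theorem}

For $\Gm$, Yap's constant is exponential in $D$, and he suggests that it should be polynomial. He obtains polynomial bounds only after discarding some Galois orbits \cite[Theorems 1.3 and 1.5]{Yap23}. If $\beta$ is defined over a field $L$ of degree $D$ with $s$ places above $S$, these bounds are $\deg_L(z)\le cs^3D^6$ for $\Gm$ and $\deg_K(z)\le cs^3D^{11}$ for semistable elliptic curves. Here $s\ge D/2$, and $c$ does not depend on $S$. Padhy and Rout \cite{PR24} treat Chebyshev polynomials in a similar way. The explicit threshold of Bilu and Luca \cite{BL21} in the related primitive divisor theorem of Schinzel is also exponential in the degree.

We keep $S$ fixed and study the dependence on $D$. Our first result concerns $\Gm$.

\begin{theorem}\label{MainGm}
Let $S$ be a finite set of places of $\bb{Q}$ containing $\infty$. There is a constant $C=C(S)$ with the following property. Let $\beta\in\ovl{\bb{Q}}^\times\setminus\mu_\infty$ have degree $D$, put $L=\bb{Q}(\beta)$, and let $2r$ be the number of conjugates of $\beta$ on the unit circle.
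\begin{enumerate}
\item[(i)] The roots of unity $\zeta$ that are $S$-integral relative to $\beta$ satisfy
$$\deg_{\bb{Q}}(\zeta)\le C\,D(\log 2D)^{28},$$
apart from at most $r$ orbits of $\Gal(\ovl{\bb{Q}}/L)$.
\item[(ii)] All of them, with no exception, satisfy $\deg_L(\zeta)\le C\,D^3(\log 2D)^5$.
\end{enumerate}
\end{theorem}

By (ii), one may take $C(D,S)=C\,D^4(\log 2D)^5$ for every $D$. Part (i) has no exceptions if $\beta$ has odd degree, is totally real, or is not conjugate to $\beta^{-1}$. This determines the true exponent in Theorem \ref{Yap} for odd $D$.

\begin{corollary}\label{Odd}
Let $G=\Gm$ and let $D\ge3$ be odd. The least admissible constant in Theorem \ref{Yap} satisfies
$$\varphi(D-1)\le C(D,S)\le C(S)\,D(\log 2D)^{28}.$$
Thus it equals $D^{1+o(1)}$.
\end{corollary}

For elliptic curves we remove the hypothesis of complex multiplication from Theorem \ref{Yap}, and at the same time make the bound polynomial.

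\begin{theorem}\label{MainE}
Let $E$ be any elliptic curve over a number field $K$, and let $S$ be as above. There is a constant $C=C(E,K,S)$ with the following property. If $[L:K]=D$ and a torsion point $z$ is $S$-integral relative to a non-torsion point $\beta\in E(L)$, then
$$\deg_L(z)\le C\,D^6(\log 2D)^7.$$
In particular $\deg_K(z)\le C\,D^7(\log 2D)^7$.
\end{theorem}

With complex multiplication, and with the number of exceptions allowed in \cite[Theorem 1.5]{Yap23}, we again reach the optimal exponent. The hypotheses on $K$ in the next statement always hold after a finite extension.

\begin{theorem}\label{MainCM}
Let $E/K$ have complex multiplication defined over $K$ and good reduction everywhere, and take reductions in its smooth model. There is a constant $C=C(E,K,S)$ with the following property. Let $\beta$ be a non-torsion point, let $L=K(\beta)$ have degree $D$ over $K$, and let $s$ be the number of places of $L$ above $S$. Then the torsion points $z$ that are $S$-integral relative to $\beta$ satisfy
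$$\deg_K(z)\le C\,D(\log 2D)^{28},$$
apart from at most $s$ orbits of $\Gal(\ovl K/L)$.
\end{theorem}

One would like a bound $D^{1+o(1)}$ for every $\beta$ with no exceptional orbit. We do not prove this. For $\Gm$, the only remaining obstacle is the distance from a root of unity to a conjugate of $\beta$ on the unit circle. The known bounds for linear forms in two logarithms are quadratic in the degree there, and a nearly linear bound is conjectured in \cite[Conjecture 1.5]{DH24} for numbers of small height. We do not expect the exponents in Theorems \ref{MainGm}(ii) and \ref{MainE} to be optimal.

\subsection{Overview of Proofs}
We follow the strategy of logarithmic equidistribution from \cite{BIR08} and \cite{Yap23}. If $z$ is $S$-integral relative to $\beta$, then $h(\beta)$ is a sum of local heights of $\beta-z$ at places above $S$. We split each local height into a regular part and a singular part, and show that both are small compared with $h(\beta)$.

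The regular part is a positive definite function, as in Favre--Rivera-Letelier \cite{FRL06} and Baker--Petsche \cite{BP05}. We apply the Cauchy--Schwarz inequality to the conjugates of $z$ and of $\beta$ together. For $\Gm$, the theorem of Amoroso--Zannier \cite{AZ00} then shows that only logarithmic factors are lost.

The singular part measures how closely the conjugates of $\beta$ approach those of $z$. Suppose that $\beta$ is close to $\zeta$ at the place $v$, and that an element $\sigma$ of the decomposition group satisfies $\sigma\zeta=\zeta^a$. Then $\sigma\beta$ is close to $\beta^a$, and a root separation inequality applies. For complex conjugation this argument is due to Habegger \cite{Hab18} and Dimitrov--Habegger \cite[Section 4]{DH24}. Their work essentially gives the bound $D^{1+o(1)}$ when $S=\{\infty\}$, $r=0$ and $L\cap\bb{Q}(\zeta)=\bb{Q}$. At a finite place we use either Frobenius or an element of inertia, a dichotomy modelled on \cite{AZ00}. Galois relations of this kind are familiar from work on the Tate--Voloch conjecture \cite{TV96,Sca99}. Here they replace the discreteness argument that made the bound in \cite{Yap23} exponential.

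For elliptic curves, Frobenius again handles the finite places. At the archimedean places one needs a bound that is linear in $h(\beta)$, which is why complex multiplication was assumed in \cite{Yap23}. The linear forms that occur have integer coefficients, and for such forms Gaudron \cite{Gau07} proved a bound that is linear in the height on every elliptic curve. To limit the loss when $h(\beta)$ is small, we apply his theorem to a reduced basis of a lattice of logarithms. We then show that few conjugates of $\beta$ give a lattice with a very short vector.

\section{Quantitative Equidistribution for $\bb{G}_m$ and Elliptic Curves}\label{SecEqui}

In this section the group law is written additively, with origin $O$. If $G=E$, we assume that the reduction at each finite place is good or split multiplicative, and that the chosen model is an elliptic scheme outside $S$. Throughout the paper, implied constants depend only on $G$, $K$ and $S$.

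\subsection{Regularizing the local heights}
Let $\Gamma=\Gal(\ovl K/K)$, with its Haar probability measure. For each place $v$ of $K$ fix an embedding $\ovl K\subset\ovl K_v$, and let $\Gamma_v=\Gal(\ovl K_v/K_v)\subset\Gamma$. Normalize $|\cdot|_v$ to extend a standard absolute value of $\bb{Q}$, and put $N_v=[K_v:\bb{Q}_v]/[K:\bb{Q}]$.

For $\Gm$, let $h$ be the Weil height and let $\lambda_v(x)=\log^+|x|_v-\log|1-x|_v$. For $E$, let $h$ be the N\'eron--Tate height and let $\lambda_v$ be the N\'eron function, normalized as in \cite[Chapter VI]{Sil94}. In both cases $h(x-y)\le 2h(x)+2h(y)$, and
\begin{equation}\label{Decomp}
h(x)=\sum_v N_v\int_\Gamma\lambda_v(gx)\,dg\qquad(x\ne O).
\end{equation}
Each $\lambda_v$ is bounded below. For $v\notin S$ we have $\lambda_v(x)\ge0$, with equality unless $x$ reduces to $O$.

Define a distance $\|x\|_v$ to the origin as follows. If $v$ is archimedean, the exponential map identifies $G(\bb{C})$ with a quotient $\bb{C}/\Omega_v$, and $\|x\|_v$ is the least modulus of a logarithm of $x$. If $v$ is finite and $x$ lies in the formal group of $\Gm$ or of a minimal Weierstrass model, then $\|x\|_v$ is the absolute value of the standard parameter at $x$. For all other $x$ put $\|x\|_v=1$. In each case $\|\cdot\|_v$ is even, is invariant under $\Gamma_v$, and satisfies the triangle inequality. It is ultrametric for finite $v$.

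Recall that an even real function $f$ on an abelian group is \emph{positive definite} if all the matrices $(f(x_i-x_j))_{i,j}$ are positive semidefinite.

\begin{proposition}\label{Reg}
There is $\rho_0>0$ such that, for $v\in S$ and $0<\rho\le\rho_0$, there is a positive definite function $\lambda_{v,\rho}$ on $G(\ovl K_v)$ with $\lambda_{v,\rho}(O)\ll\log(1/\rho)$ and
$$\log^+\frac{\rho}{\|x\|_v}-O(\rho)\le\lambda_v(x)-\lambda_{v,\rho}(x)\le\log^+\frac{2\rho}{\|x\|_v}+O(\rho)\qquad(x\neq O).$$
\end{proposition}

\begin{proof}
Let $v$ be finite. Then $\lambda_v(x)=-\log\|x\|_v+b_v(x)$, where $b_v=0$ unless $E$ has multiplicative reduction. In that case $b_v$ is a positive multiple of the periodic Bernoulli function $\sum_{k\ge1}(\pi k)^{-2}\cos 2\pi kt$, composed with a homomorphism $E(\ovl K_v)\to\bb{R}/\bb{Z}$; see \cite[Section VI.4]{Sil94}. So $b_v$ is bounded and positive definite. Put
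$$\lambda_{v,\rho}(x)=b_v(x)+\int_0^{\log(1/\rho)}\mathbf 1_{\{\|x\|_v<e^{-t}\}}\,dt.$$
This is positive definite because the indicator function of a subgroup is. Moreover $\lambda_v(x)-\lambda_{v,\rho}(x)=\log^+(\rho/\|x\|_v)$.

Let $v$ be archimedean. Then $\lambda_v$ is integrable on $\bb{C}/\Omega_v$ and has non-negative Fourier transform. For $\Gm$ this follows from $\lambda_v(e^{s+it})=\sum_{k\ge1}k^{-1}e^{-k|s|}\cos kt$. For $E$ it holds because $\lambda_v$ has mean zero and its Laplacian is a positive multiple of the Haar probability measure minus $\delta_O$.

Let $\nu$ be the uniform probability measure on the circle $|y|=\rho$, and put $\lambda_{v,\rho}=\lambda_v*\nu*\nu$. This function is continuous, bounded and integrable, and its Fourier transform is non-negative. Hence it is positive definite. The function $\lambda_v$ is Lipschitz away from the origin, and $\lambda_v(x)+\log\|x\|_v$ is Lipschitz near the origin. Since $\nu*\nu$ is rotation invariant, Jensen's formula gives
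$$\lambda_v(x)-\lambda_{v,\rho}(x)=\int\log^+\frac{|y|}{\|x\|_v}\,d(\nu*\nu)(y)+O(\rho).$$
All the claims follow, since $\nu*\nu$ is supported in $|y|\le2\rho$ and $\int\log|y|\,d(\nu*\nu)=\log\rho$.
\end{proof}

On $G(\ovl K)$ define
$$\Lambda(x)=\sum_{v\in S}N_v\int_\Gamma\lambda_{v,\rho}(gx)\,dg.$$
This function is positive definite and $\Gamma$-invariant, and $\Lambda(O)\ll\log(1/\rho)$. By \eqref{Decomp} and Proposition \ref{Reg}, for $x\ne O$ and any $v\in S$ we have
\begin{equation}\label{LambdaUpper}
\Lambda(x)+N_v\int_\Gamma\log^+\frac{\rho}{\|gx\|_v}\,dg\le h(x)+O(\rho).
\end{equation}
A first consequence is a form of the Mahler--Mignotte separation inequality (compare \cite[Section 4]{DH24}) that holds at every place of $S$.

\begin{proposition}\label{Sep}
Let $Z\subset G(\ovl K)$ be a finite set of points of height at most $h_0$. For $v\in S$ and $0<\rho\le\rho_0$,
$$\int_\Gamma\ \sum_{x\ne y\in gZ}\log^+\frac{\rho}{\|x-y\|_v}\,dg\ll|Z|\log(1/\rho)+|Z|^2(h_0+\rho).$$
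\end{proposition}

\begin{proof}
Apply \eqref{LambdaUpper} to the off-diagonal terms of $\sum_{x,y\in Z}\Lambda(x-y)\ge0$.
\end{proof}

\subsection{The basic inequality}\label{Basic}
The following notation is used in the rest of the paper. Let $\beta\in G(\ovl K)$ be non-torsion, let $L=K(\beta)$ and $D=[L:K]$, and let $z$ be a torsion point of order $n$. Let $F$ be the set of conjugates of $z$ over $L$, so that $|F|=\deg_L(z)$. Let $A$ be the set of conjugates of $\beta$ over the Galois closure of $K(z)/K$, and put $d=|A|$.

The $\Gamma$-orbit $\mathcal P$ of the pair $(\beta,z)$ has $D|F|$ elements. It contains $A\times F$: one can first move $z$ while fixing $\beta$, and then move $\beta$ while fixing every conjugate of $z$.

Choose a real number $M\ge\max(M_0,n,D)$ and put $\rho=M^{-3}$. Here $M_0\ge3$ is a constant, large enough that $\rho\le\rho_0$ and that
\begin{equation}\label{Apart}
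\|z_1-z_2\|_v>4\rho
\end{equation}
for all $v\in S$ and all distinct torsion points $z_1,z_2$ of order at most $M$. Such a constant exists. Indeed, the left side is $\gg M^{-2}$ for archimedean $v$, while for finite $v$ a small ball around $O$ is torsion-free.

Call a pair $(\beta',z')\in\mathcal P$ \emph{$v$-close} if $\|\beta'-z'\|_v<2\rho$. By \eqref{Apart}, each conjugate $\beta'$ occurs in at most one $v$-close pair. Put
$$T_v=\frac1D\sum_{(\beta',z')\ v\text{-close}}\log\frac1{\|\beta'-z'\|_v}.$$

\begin{proposition}\label{Key}
If $z$ is $S$-integral relative to $\beta$, then
$$|F|\ll\frac{(\log M)^2}{d\,h(\beta)^2}+\frac{1}{h(\beta)}\Big(\log M+\sum_{v\in S}T_v\Big).$$
\end{proposition}

\begin{proof}
Only places in $S$ contribute to \eqref{Decomp} for $x=\beta-z$. Since $h(\beta-z)=h(\beta)$, Proposition \ref{Reg} gives
$$h(\beta)\le\Lambda(\beta-z)+\frac1{|F|}\sum_{v\in S}T_v+O(\rho).$$
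For finite sets $U,V$ let $\langle U,V\rangle$ be the mean of $\Lambda(x-y)$ over $U\times V$. As $\Lambda$ is $\Gamma$-invariant and $A\times F\subset\mathcal P$, we have $\Lambda(\beta-z)=\langle A,F\rangle$. Note that $\rho\le1/d$, and that $\rho\le 1/|F|$ because $|F|\le n^2$. Separating the diagonal terms and using \eqref{LambdaUpper}, we get
$$\langle F,F\rangle\ll\frac{\log M}{|F|},\qquad\langle A,A\rangle\ll\frac{\log M}{d}+h(\beta).$$
Since $\Lambda$ is positive definite, $\langle A,F\rangle^2\le\langle A,A\rangle\langle F,F\rangle$. Therefore
$$h(\beta)\ll\frac{\log M}{(d|F|)^{1/2}}+\Big(\frac{h(\beta)\log M}{|F|}\Big)^{1/2}+\frac{1}{|F|}\Big(1+\sum_{v\in S}T_v\Big).$$
One of the three terms is $\gg h(\beta)$, and in each case the claim follows.
\end{proof}

\subsection{Lower bounds for the height}
We use the following known results.

\begin{theorem}\label{Heights}
Let $\beta\in G(\ovl K)$ be non-torsion, of degree $D$ over $K$ and of degree $d_0$ over the maximal abelian extension of $K$.
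\begin{enumerate}
\item[(a)] \textup{(Dobrowolski \cite{Dob79})} If $G=\Gm$, then $h(\beta)\gg D^{-1}(\log2D)^{-3}$.
\item[(b)] \textup{(Amoroso--Zannier \cite{AZ00}, Ratazzi \cite{Rat04})} If $G$ is $\Gm$ or has complex multiplication, then $h(\beta)\gg d_0^{-1}(\log2d_0)^{-13}$.
\item[(c)] \textup{(Masser \cite{Mas89})} If $G=E$, then $h(\beta)\gg D^{-3}(\log2D)^{-2}$. Moreover $E$ has $O(D'\log2D')$ torsion points over any extension of $K$ of degree $D'$.
\end{enumerate}
\end{theorem}

The field $L(z)$ has degree $D|F|$ over $K$. By part (c) for $E$, and by $n\ll\varphi(n)^2$ for $\Gm$, we have
\begin{equation}\label{Order}
n\ll(D|F|)^2.
\end{equation}

Suppose that $G$ is $\Gm$ or has complex multiplication defined over $K$. Then $K(z)/K$ is abelian, so $d=[L(z):K(z)]\ge d_0$. Hence
\begin{equation}\label{Abelian}
\deg_K(z)=\frac{D|F|}{d},\qquad h(\beta)\gg\frac{1}{d(\log2d)^{13}}.
\end{equation}

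\section{Logarithmic Equidistribution for $\bb{G}_m$}

We now take $G=\Gm$ and $K=\bb{Q}$, return to multiplicative notation, and write $\zeta$ for $z$. Put $k=L\cap\bb{Q}(\zeta)$ and $H=\Gal(\ovl{\bb{Q}}/k)$. The fields $L$ and $\bb{Q}(\zeta)$ are linearly disjoint over $k$. Thus $A=H\beta$, $F=H\zeta$, and $H$ acts transitively on $A\times F$. The subgroup $H$ is normal in $\Gamma$, with abelian quotient.

\subsection{Distances to roots of unity}
We first turn an element of a decomposition group into a bound for close pairs.

\begin{proposition}\label{Twist}
Let $v\in S$, $\sigma\in\Gamma_v$ and $a\in\bb{Z}$. Put $\eta=\sigma(\zeta)\zeta^{-a}$, and let $A'$ be the $H$-orbit of $\beta^a\eta$. Assume that $|a|\ll1$ and $|A'|\ll d$. Let $\mathcal C$ be the set of $v$-close pairs $(\beta',\zeta')$ for which $u=\beta'/\zeta'$ satisfies $\sigma(u)\ne u^a$. Then
$$\frac1D\sum_{(\beta',\zeta')\in\mathcal C}\log\frac{1}{\|\beta'/\zeta'\|_v}\ll d\,h(\beta)+\log M.$$
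If $A'\ne\sigma A$, then $\mathcal C$ contains every $v$-close pair.
\end{proposition}

\begin{proof}
Let $Z=\sigma A\cup A'$. It has $O(d)$ elements, each of height $O(h(\beta))$. Fix $g\in\Gamma$ and a pair $(\beta',\zeta')\in g(A\times F)$. Write $(\beta',\zeta')=g'(\beta,\zeta)$ with $g'\in gH$, and put
$$x=\sigma\beta',\qquad y=g'(\beta^a\eta)=(\beta')^a\,\sigma(\zeta')(\zeta')^{-a}.$$
Then $y\in gA'$. Also $x\in g\sigma A$, since $\sigma gH=g\sigma H$. With $u=\beta'/\zeta'$ we have
$$x/y=\sigma(u)u^{-a},\qquad\|x/y\|_v\le(1+|a|)\|u\|_v.$$
Both $\sigma A$ and $A'$ are $H$-orbits. If they are different, they are disjoint, and so $x\ne y$. This proves the last assertion.

For pairs in $\mathcal C\cap g(A\times F)$ we have $x\ne y$. Different pairs in this set have different first coordinates, and so give different points $x$. In particular there are at most $d$ of them, and
$$\sum_{(\beta',\zeta')\in\mathcal C\cap g(A\times F)}\log\frac1{\|\beta'/\zeta'\|_v}\le\sum_{x\ne y\in gZ}\log^+\frac{\rho}{\|x/y\|_v}+O(d\log M).$$
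Now integrate over $g$. A given element of $\mathcal P$ lies in $g(A\times F)$ with probability $d/D$. By Proposition \ref{Sep}, the integral of the right side is $O(d\log M+d^2h(\beta))$. Dividing by $d$ completes the proof.
\end{proof}

\begin{proposition}\label{GmFinite}
For each prime $p\in S$ we have $T_p\ll d\,h(\beta)+\log M$.
\end{proposition}

\begin{proof}
Let $\mu_{p^\infty}$ be the group of roots of unity of $p$-power order. Consider its subgroups
$$W=\{w:wA=A\},\qquad W_1=\{w:w^p\in W\},\qquad V=\{\eta:H\eta\subset\eta W\}.$$
The group $W$ is finite and cyclic, and has index $p$ in $W_1$.

Let $a\in\{1,p\}$, and let $\eta\in\mu_{p^\infty}$ satisfy $\eta^p\in V$. Then $H\eta\subset\eta W_1$, so the $H$-orbit of $\beta^a\eta$ lies in $\eta W_1\cdot\{x^a:x\in A\}$. The set $\{x^a:x\in A\}$ is stable under the group of $a$th powers in $W$, whose index in $W_1$ is at most $p^2$. Hence
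\begin{equation}\label{OrbitSize}
|H(\beta^a\eta)|\le p^2d.
\end{equation}

Write $\zeta=\xi\zeta_0$, where $\xi\in\mu_{p^\infty}$ and $\zeta_0$ has order prime to $p$. Since $\bb{Q}_p(\xi)/\bb{Q}_p$ is totally ramified and $\bb{Q}_p(\zeta_0)/\bb{Q}_p$ is unramified, the actions of an element of $\Gamma_p$ on these two fields can be chosen independently. We distinguish two cases.

Suppose that $\xi^p\in V$. Choose $\sigma\in\Gamma_p$ with $\sigma\xi=\xi$ and $\sigma\zeta_0=\zeta_0^p$, and take $a=p$ in Proposition \ref{Twist}. Then $\eta=\xi^{1-p}$, so $\eta^p\in V$ and \eqref{OrbitSize} holds. The points of $A'$ have height $p\,h(\beta)$, and those of $\sigma A$ have height $h(\beta)>0$. Thus $A'\ne\sigma A$.

Suppose that $\xi^p\notin V$. Let $j\ge1$ be the largest integer with $\xi^{p^j}\notin V$. Choose $\sigma\in\Gamma_p$ with $\sigma\xi=\xi^{1+p^j}$ and $\sigma\zeta_0=\zeta_0$, and take $a=1$. Then $\eta=\xi^{p^j}$, so again $\eta^p\in V$ and \eqref{OrbitSize} holds. Since $\eta$ is a power of $\zeta$ and $H$ is transitive on $A\times F$, we have $A'=\bigcup_{\tau\in H}\tau(\eta)A$. The sets $\tau(\eta)A$ are not all equal, because $\eta\notin V$. Thus $|A'|>d$, and again $A'\ne\sigma A$.

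In both cases Proposition \ref{Twist} applies to all $p$-close pairs.
\end{proof}

Write $T_\infty=T_\infty'+T_\infty''$, where $T_\infty''$ is the contribution of the close pairs with $|\beta'|=1$. For these pairs we use the following result of Laurent, Mignotte and Nesterenko, stated without its numerical constants.

\begin{theorem}[Th\'eor\`eme 3, \cite{LMN95}]\label{LMN}
Let $\alpha=e^{i\phi}$, with $0<\phi\le2\pi$, be algebraic of degree $D$ and not a root of unity. Let $B\ge3$, and let $b_1,b_2\le B$ be positive integers. Then
$$-\log|b_1\pi-b_2\phi|\le c\,D^2\,(1+Dh(\alpha))\,(\log B)^2,$$
where $c$ is an absolute constant.
\end{theorem}

\begin{proposition}\label{GmArch}
We have $T_\infty'\ll d\,h(\beta)+\log M$ and $T_\infty''\ll D^3(\log M)^5h(\beta)$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{Twist} to complex conjugation $\sigma$, with $a=-1$. Then $\eta=1$ and $|A'|=d$. The condition $\sigma(u)\ne u^{-1}$ says that $|\beta'|\ne1$. This gives the first bound.

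Let $(\beta',\zeta')$ be a close pair with $|\beta'|=1$. After complex conjugation if necessary, $\beta'=e^{i\phi}$ with $\pi\le\phi\le2\pi$. Then $n\|\beta'/\zeta'\|_\infty=|2b\pi-n\phi|$ for a positive integer $b\le2n$. Theorem \ref{LMN} gives
$$\log\frac1{\|\beta'/\zeta'\|_\infty}\ll D^2(1+Dh(\beta))(\log M)^2.$$
By Theorem \ref{Heights}(a), $1\ll Dh(\beta)(\log M)^3$. The second bound follows, as there are at most $D$ close pairs.
\end{proof}

\subsection{Proofs of Theorem \ref{MainGm} and Corollary \ref{Odd}}

\begin{proof}[Proof of Theorem \ref{MainGm}]
Let $\zeta$ be $S$-integral relative to $\beta$. Combining Propositions \ref{Key}, \ref{GmFinite} and \ref{GmArch} with \eqref{Abelian}, we obtain
\begin{equation}\label{GmFinal}
|F|\ll d(\log2d)^{26}(\log M)^2+\frac{T_\infty''}{h(\beta)}.
\end{equation}
By \eqref{Order} we may take $M\ll(D|F|)^2$. The bound for $T''_\infty$ then gives $|F|\ll D^3(\log(2D|F|))^5$. Hence $|F|\ll D^3(\log2D)^5$, which is (ii).

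By (ii) and \eqref{Order}, the single choice $M=M_1D^9$, with $M_1$ a large constant, is admissible for all $\zeta$ that are $S$-integral relative to $\beta$. Fix this $M$. Let $\beta'$ be a conjugate of $\beta$ on the unit circle. By \eqref{Apart}, at most one root of unity $\zeta'$ of order at most $M$ satisfies $\|\beta'/\zeta'\|_\infty<2\rho$. If it exists, the roots of unity $\zeta$ with $(\beta,\zeta)\in\Gamma\cdot(\beta',\zeta')$ form one orbit of $\Gal(\ovl{\bb{Q}}/L)$, which we discard. The complex conjugate of $\beta'$ leads to the same orbit, so at most $r$ orbits are discarded.

For every remaining $\zeta$ we have $T_\infty''=0$. Then \eqref{GmFinal} gives $|F|\ll d(\log2D)^{28}$. Since $\deg_{\bb{Q}}(\zeta)=D|F|/d$, this proves (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Odd}]
An algebraic number $\beta'\ne\pm1$ on the unit circle has even degree, since complex conjugation is an automorphism of $\bb{Q}(\beta')$ of order two. So $r=0$ for every non-torsion $\beta$ in a field of odd degree, and Theorem \ref{MainGm}(i) gives the upper bound.

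For the lower bound, let $\beta>1$ be a root of $X^D-X-1$, which is irreducible by Selmer \cite{Sel56}. Then $\beta^{D-1}-1=\beta^{-1}$ is a unit. Hence $\beta-\zeta$ is a unit when $\zeta$ has order $D-1$, and such a $\zeta$ has degree $\varphi(D-1)$.
\end{proof}

\section{Logarithmic Equidistribution for Elliptic Curves}

Let $G=E$ satisfy the assumptions of Section \ref{SecEqui}. We keep the notation of Section \ref{Basic} and bound $T_v$ at each place of $S$.

\subsection{Distances to torsion points: the non-archimedean case}

\begin{proposition}\label{EFinite}
For finite $v\in S$ we have $T_v\ll D^6(\log2D)^2h(\beta)$.
\end{proposition}

\begin{proof}
Let the residue field of $K_v$ have $q$ elements and characteristic $p$, and let $\sigma\in\Gamma_v$ be a lift of Frobenius. Let $(\beta',z')$ be $v$-close. The extension $L'=K_v(\beta')$ of $K_v$ has ramification index $e$ and residue degree $f$, with $ef\le D$. If $\tau\in\Gamma_v$ fixes $L'$, then $(\beta',\tau z')$ is also $v$-close, so $\tau z'=z'$. Thus $z'\in E(L')$.

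We shall find an integer $a\ge1$ and a polynomial $\chi\in\bb{Z}[X]$ with
\begin{equation}\label{Kill}
\chi(\sigma)(az')=O.
\end{equation}
The polynomial will depend only on $E$ and $v$, and will not vanish at any root of unity. We use the fact that a torsion point of the formal group over $L'$ has order $O(e)$; see \cite[Theorem IV.6.1]{Sil09}.

Suppose that $E$ has good reduction $\widetilde E$. Let $\chi$ be the characteristic polynomial of Frobenius, which is quadratic with roots of modulus $\sqrt q$. If $\widetilde E$ is supersingular, it has no point of order $p$. If it is ordinary, Frobenius acts on its $p$-primary torsion $\bb{Q}_p/\bb{Z}_p$ through a root $\alpha\in\bb{Z}_p^\times$ of $\chi$. With $\alpha_0=\alpha^{2(p-1)}\ne1$ we have
$$|\alpha^f-1|_p\ge|\alpha_0^f-1|_p=|f|_p\,|\alpha_0-1|_p\gg1/f.$$
In either case the $p$-primary part of $\widetilde E(\bb{F}_{q^f})$ has order $O(f)$. So the $p$-primary component of $z'$ has order $a\ll ef\le D$. Reduction is injective on torsion of order prime to $p$, and therefore \eqref{Kill} holds.

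Suppose that $E$ has split multiplicative reduction, so that $E(L')=L'^{\times}/q_E^{\bb{Z}}$. The units of $L'$ inject into this group with index $O(e)$. So $a_1z'$ is represented by a root of unity, for some positive integer $a_1\ll e$. The $p$-primary component of this root of unity lies in the formal group, and so has order $O(e)$. Hence $az'$ is represented by a root of unity of order prime to $p$, for some $a\ll D^2$. Then \eqref{Kill} holds with $\chi=X-q$.

Put $\gamma=\chi(\sigma)(a\beta')$. We have $\sigma^l\beta'=\beta'$ for some $l\ge1$, and $\chi$ is coprime to $X^l-1$ in $\bb{Q}[X]$. As $\beta'$ is not torsion, it follows that $\gamma\ne O$. By \eqref{Kill} and the ultrametric inequality, $\|\gamma\|_v\le\|\beta'-z'\|_v$. Moreover $h(\gamma)\ll a^2h(\beta)$ and $[K(\gamma):K]\le D^{1+\deg\chi}$. The local heights are bounded below, and are non-negative outside $S$, so \eqref{Decomp} gives
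$$\log\frac1{\|\beta'-z'\|_v}\le\log\frac1{\|\gamma\|_v}\ll D^{1+\deg\chi}\big(a^2h(\beta)+1\big)\ll D^6h(\beta)+D^3.$$
There are at most $D$ close pairs, and $D^3\ll D^6(\log2D)^2h(\beta)$ by Theorem \ref{Heights}(c).
\end{proof}

\subsection{Distances to torsion points: the archimedean case}
Fix an archimedean place $v$, and let $\exp:\bb{C}\to E(\bb{C})$ be the exponential map, with kernel $\Omega_v$. We need the following case of Gaudron's theorem.

\begin{theorem}[Th\'eor\`eme 1.2, \cite{Gau07}]\label{Gaudron}
Let $L'\subset\bb{C}$ be an extension of $K$ of degree $D$. Let $u_1,u_2,u_3\in\bb{C}$ be such that the points $P_i=\exp(u_i)$ lie in $E(L')$. Let $B\ge3D$, and let $b_1,b_2,b_3$ be integers of absolute value at most $B$ such that $\sum b_iP_i$ is not torsion. Put $Q=D\log B$. Then
$$-\log\Big|\sum_{i=1}^3b_iu_i\Big|\le c\,Q^2\prod_{i=1}^3\Big(1+Q\big(Dh(P_i)+|u_i|^2\big)\Big),$$
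where $c$ depends only on $E$, $K$ and $v$.
\end{theorem}

In the notation of \cite{Gau07}, we have taken the group $E^3$, the hyperplane $V$ with equation $\sum b_ix_i=0$, the parameter $\mathfrak e=e$, and an integer $\mathfrak a\asymp Q$. The space $V$ is the Lie algebra of an abelian subvariety. Gaudron's hypothesis holds because no non-zero multiple of $(P_1,P_2,P_3)$ lies in that subvariety. His bound involves the Weil heights of the points $jP_i$ with $j\ll\mathfrak a$, and these are $O(1+\mathfrak a^2h(P_i))$.

Put $m=Dh(\beta)$. By Theorem \ref{Heights}(c),
\begin{equation}\label{mLower}
m\gg(D\log2D)^{-2}.
\end{equation}
For a conjugate $\beta'$ of $\beta$, let $\mathcal L(\beta')=\{u\in\bb{C}:\exp(u)\in\bb{Z}\beta'\}$. If $\exp(u)=j\beta'$, send $u$ to $(j\sqrt m,u)\in\bb{R}\times\bb{C}$. This makes $\mathcal L(\beta')$ a Euclidean lattice of rank three and covolume $\asymp\sqrt m$. The squared length of $u$ is
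$$mj^2+|u|^2=Dh(\exp u)+|u|^2.$$
Let $s(\beta')$ be the least squared length of a non-zero vector. We show that it is rarely small, by averaging local heights over multiples of a point as in Hindry--Silverman \cite{HS99}.

\begin{proposition}\label{Short}
Summing over the $D$ conjugates of $\beta$, we have
$$\sum_{\beta'}\frac1{s(\beta')}\ll D^2(\log2D)^3.$$
\end{proposition}

\begin{proof}
For any $w\in S$ and any set $Z\subset E(\ovl K_w)$ of $J\ge2$ points, Proposition \ref{Reg} with radius $\rho_0/J$ gives Elkies' inequality
\begin{equation}\label{Elkies}
\sum_{x\ne y\in Z}\lambda_w(x-y)\ge-O(J\log J).
\end{equation}
Choose $c>0$ such that $c^2\le N_v/4$ and $\lambda_v(x)\ge1$ for $0<\|x\|_v\le c$. Choose a positive constant $t_0\le c^2/4$ with $|\omega|^2>t_0$ for all non-zero $\omega\in\Omega_v$. The conjugates with $s(\beta')>t_0$ contribute $O(D)$ to the sum.

Let $0<t\le t_0$. If $s(\beta')\le t$, then there is an integer $j$ with
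$$1\le j\le(t/m)^{1/2},\qquad\|j\beta'\|_v^2\le t.$$
In particular $t\ge m$. Fix $j$ in this range, and suppose that exactly $k\ge1$ conjugates $\beta'$ satisfy $\|j\beta'\|_v^2\le t$. Put $J=\lfloor ct^{-1/2}\rfloor\ge2$ and $Z=\{j\beta,2j\beta,\dots,Jj\beta\}$.

A difference of two distinct points of $Z$ has height at most $J^2j^2m/D\le c^2/D$. Under each of the $k$ embeddings of $L$ in question it lies within $c$ of the origin, so its local height is at least $1$. Sum \eqref{Decomp} over these differences, and use \eqref{Elkies} for all other embeddings above $S$. This gives
$$\frac{c^2J^2}{D}\ge\frac{N_vk}{D}J(J-1)-O(J\log J).$$
By the choice of $c$, we conclude that $k\ll D(\log J)/J\ll D\,t^{1/2}\log(1/t)$. Summing over $j$ and using \eqref{mLower}, we get
$$\#\{\beta':s(\beta')\le t\}\ll t\,m^{-1/2}D\log(1/t)\ll t\,D^2(\log2D)^2.$$
So each dyadic range of values of $s(\beta')$ in $[m,t_0]$ contributes $O(D^2(\log2D)^2)$. By \eqref{mLower} there are $O(\log2D)$ such ranges.
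\end{proof}

\begin{proposition}\label{EArch}
For archimedean $v$ we have $T_v\ll D^6(\log M)^7h(\beta)$.
\end{proposition}

\begin{proof}
Let $(\beta',z')$ be $v$-close, and let $w$ be a logarithm of $\beta'-z'$ with $|w|=\|\beta'-z'\|_v$. Then $\exp(nw)=n\beta'$ is not torsion, and $nw\in\mathcal L(\beta')$. We write $nw=\sum b_iu_i$ in a suitable basis $u_1,u_2,u_3$ of $\mathcal L(\beta')$, whose squared lengths we denote by $s_1,s_2,s_3$. The coefficients will be $O(M^3)$. So Theorem \ref{Gaudron} applies with $Q\asymp D\log M$, and gives
\begin{equation}\label{Apply}
\log\frac1{|w|}\ll\log n+Q^2\prod_{i=1}^3(1+Qs_i)\ll Q^2\prod_{i=1}^3(1+Qs_i).
\end{equation}

If $m\ge1$, take a fixed basis $u_1,u_2$ of $\Omega_v$ and a logarithm $u_3$ of $\beta'$ of least modulus. Then $b_3=n$ and $|b_1|,|b_2|\ll n$. The product in \eqref{Apply} is $O(Q^3m)$.

If $m<1$, take a Minkowski reduced basis. The basis of the previous paragraph has bounded lengths, so
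$$m\ll s(\beta')=s_1\le s_2\le s_3\ll1,\qquad s_1s_2s_3\ll m.$$
Since the basis is reduced, $\sum b_i^2s_i\ll n^2(m+|w|^2)\ll n^2$. Hence $|b_i|\ll nm^{-1/2}\ll M^3$ by \eqref{mLower}. Expanding the product, we find
$$\prod_{i=1}^3(1+Qs_i)\ll Q+Q^2s_2s_3+Q^3m\ll\frac{Q^2m}{s(\beta')}+Q^3m.$$
The last step uses $Q^2m\gg1$, which follows from \eqref{mLower}.

In both cases $\log(1/|w|)\ll Q^5m+Q^4m/s(\beta')$. Each conjugate $\beta'$ occurs in at most one close pair, so Proposition \ref{Short} gives
$$D\,T_v\ll DQ^5m+Q^4m\,D^2(\log2D)^3\ll D^6(\log M)^7m.$$
It remains to divide by $D$.
\end{proof}

\subsection{Proofs of Theorems \ref{MainE} and \ref{MainCM}}

\begin{proof}[Proof of Theorem \ref{MainE}]
Replacing $K$ by a fixed finite extension $K'$, and $L$ by $LK'$, does not increase $D$ and divides $\deg_L(z)$ by at most $[K':K]$. Enlarging $S$ preserves $S$-integrality. So we may impose the assumptions of Section \ref{SecEqui}. We may also assume that $L=K(\beta)$, since shrinking $L$ does not increase $D$ or decrease $\deg_L(z)$.

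Apply Proposition \ref{Key}, using only $d\ge1$. By Theorem \ref{Heights}(c) and Propositions \ref{EFinite} and \ref{EArch},
$$|F|\ll\frac{(\log M)^2}{h(\beta)^2}+\frac{\log M}{h(\beta)}+D^6(\log M)^7\ll D^6(\log M)^7.$$
By \eqref{Order} we may take $M\ll(D|F|)^2$. It follows that $|F|\ll D^6(\log2D)^7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainCM}]
Here the assumptions of Section \ref{SecEqui} hold without changing $K$ or $S$. By Theorem \ref{MainE} and \eqref{Order}, the single choice $M=M_1D^{15}$, with $M_1$ a large constant, is admissible for all torsion points that are $S$-integral relative to $\beta$.

Let $v\in S$ and let $\beta'$ be a conjugate of $\beta$. By \eqref{Apart}, at most one torsion point $z'$ of order at most $M$ satisfies $\|\beta'-z'\|_v<2\rho$. If it exists, discard the points $z$ with $(\beta,z)\in\Gamma\cdot(\beta',z')$. They form one orbit of $\Gal(\ovl K/L)$. This orbit depends only on the $\Gamma_v$-orbit of $\beta'$, that is, on a place of $L$ above $v$. So at most $s$ orbits are discarded.

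For every remaining $z$, all the $T_v$ vanish. Proposition \ref{Key} and \eqref{Abelian} then give $|F|\ll d(\log2D)^{28}$, and hence $\deg_K(z)\ll D(\log2D)^{28}$.
\end{proof}

Finally, we check that $S$-integral torsion points of degree at least $D^{1-o(1)}$ occur in the setting of Theorem \ref{MainCM}. Over a finite extension of $K$, the curve has a global minimal Weierstrass equation. A point $P$ whose $x$-coordinate is a large integer is non-torsion and $S$-integral relative to $O$. Fix such a point.

Let $\ell$ be a large prime that is inert in the field of complex multiplication, and let $\ell\beta=P$. Then $D\ll\ell^2$, and every $z\in E[\ell]$ is $S$-integral relative to $\beta$. A non-zero such $z$ generates $E[\ell]$ over the endomorphism ring, so $K(z)=K(E[\ell])$. By Theorem \ref{Heights}(c), $\deg_K(z)\gg\ell^2/\log\ell\gg D/\log 2D$. Moreover $D\to\infty$ with $\ell$, because $h(\beta)=h(P)/\ell^2$.

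\begin{thebibliography}{LMN95}

\bibitem[AZ00]{AZ00} F. Amoroso and U. Zannier, \emph{A relative Dobrowolski lower bound over abelian extensions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{29} (2000), 711--727.

\bibitem[BIR08]{BIR08} M. Baker, S. Ih and R. Rumely, \emph{A finiteness property of torsion points}, Algebra Number Theory \textbf{2} (2008), 217--248.

\bibitem[BP05]{BP05} M. Baker and C. Petsche, \emph{Global discrepancy and small points on elliptic curves}, Int. Math. Res. Not. (2005), no. 61, 3791--3834.

\bibitem[BL21]{BL21} Yu. Bilu and F. Luca, \emph{Binary polynomial power sums vanishing at roots of unity}, Acta Arith. \textbf{198} (2021); arXiv:2005.05500.

\bibitem[DH24]{DH24} V. Dimitrov and P. Habegger, \emph{Galois orbits of torsion points near atoral sets}, Algebra Number Theory \textbf{18} (2024); arXiv:1909.06051.

\bibitem[Dob79]{Dob79} E. Dobrowolski, \emph{On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. \textbf{34} (1979), 391--401.

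\bibitem[FRL06]{FRL06} C. Favre and J. Rivera-Letelier, \emph{\'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. \textbf{335} (2006), 311--361.

\bibitem[Gau07]{Gau07} \'E. Gaudron, \emph{\'Etude du cas rationnel de la th\'eorie des formes lin\'eaires de logarithmes}, J. Number Theory \textbf{127} (2007), 220--261; arXiv:math/0410082.

\bibitem[Hab18]{Hab18} P. Habegger, \emph{The norm of Gaussian periods}, Q. J. Math. \textbf{69} (2018), 153--182.

\bibitem[HS99]{HS99} M. Hindry and J. H. Silverman, \emph{Sur le nombre de points de torsion rationnels sur une courbe elliptique}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{329} (1999), 97--100.

\bibitem[LMN95]{LMN95} M. Laurent, M. Mignotte and Yu. Nesterenko, \emph{Formes lin\'eaires en deux logarithmes et d\'eterminants d'interpolation}, J. Number Theory \textbf{55} (1995), 285--321.

\bibitem[Mas89]{Mas89} D. W. Masser, \emph{Counting points of small height on elliptic curves}, Bull. Soc. Math. France \textbf{117} (1989), 247--265.

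\bibitem[PR24]{PR24} R. Padhy and S. S. Rout, \emph{Uniform bounds on $S$-integral preperiodic points for Chebyshev polynomials}, arXiv:2410.00937.

\bibitem[Rat04]{Rat04} N. Ratazzi, \emph{Th\'eor\`eme de Dobrowolski--Laurent pour les extensions ab\'eliennes sur une courbe elliptique \`a multiplication complexe}, Int. Math. Res. Not. (2004), no. 58, 3121--3152; arXiv:math/0402224.

\bibitem[Sca99]{Sca99} T. Scanlon, \emph{The conjecture of Tate and Voloch on $p$-adic proximity to torsion}, Int. Math. Res. Not. (1999), no. 17, 909--914.

\bibitem[Sel56]{Sel56} E. S. Selmer, \emph{On the irreducibility of certain trinomials}, Math. Scand. \textbf{4} (1956), 287--302.

\bibitem[Sil94]{Sil94} J. H. Silverman, \emph{Advanced Topics in the Arithmetic of Elliptic Curves}, Graduate Texts in Mathematics 151, Springer, 1994.

\bibitem[Sil09]{Sil09} J. H. Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Graduate Texts in Mathematics 106, Springer, 2009.

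\bibitem[TV96]{TV96} J. Tate and J. F. Voloch, \emph{Linear forms in $p$-adic roots of unity}, Int. Math. Res. Not. (1996), no. 12, 589--601.

\bibitem[Yap23]{Yap23} J. W. Yap, \emph{Uniform bounds on $S$-integral torsion points for $\mathbb{G}_m$ and elliptic curves}, arXiv:2302.01562.

\end{thebibliography}

\end{document}
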